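\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\bm}{\mathbf m}
\newcommand{\conv}{\rightsquigarrow}

\begin{document}

\title[The logarithmic dimension of the eventually greedy numbers]{The exact logarithmic dimension of the set of numbers with eventually greedy best Egyptian underapproximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kova\v{c} proved that the set of positive reals with eventually greedy best Egyptian underapproximations has Lebesgue measure zero. We determine its size on a finer scale. Its Hausdorff measure for the gauge $r(\log(1/r))^\alpha$ is zero when $\alpha<\alpha_*$, and is infinite in every interval when $\alpha>\alpha_*$. The constant $\alpha_*$ is defined by an explicit random tree and satisfies $1/9<\alpha_*<1$. In particular, the set has Hausdorff dimension one. The numbers whose greedy underapproximations are uniquely best at every length have the same critical exponent. We also find the exact exponential rate in Kova\v{c}'s measure estimate.
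\end{abstract}

\maketitle

\section{Introduction}

An \emph{$n$-tuple} will mean a nondecreasing sequence $\bm=(m_1,\dots,m_n)$ of positive integers. It is \emph{strict} if its entries are distinct. Put $\sigma_i(\bm)=\sum_{l\le i}1/m_l$. The \emph{best $n$-term Egyptian underapproximation} of $x>0$ is the largest sum $\sigma_n(\bm)<x$ over strict $n$-tuples; for its existence see \cite[Theorem 3]{Nat}. Let $\cE$ be the set of $x>0$ whose best underapproximations are \emph{eventually greedy}. This means that there are integers $0<m_1<m_2<\cdots$ such that $\sum_{l\le n}1/m_l$ is the best $n$-term underapproximation of $x$ for all large $n$.

The greedy denominators and remainders of $y\in(0,1]$ are
\[
r_0=y,\qquad g_{n+1}=\lfloor 1/r_n\rfloor+1,\qquad r_{n+1}=r_n-1/g_{n+1}.
\]
Let $\cG$ be the set of $y\in(0,1]$ such that, for every $n$, the tuple $(g_1,\dots,g_n)$ is the unique maximizer of $\sigma_n(\bm)<y$ among all $n$-tuples, strict or not. The $g_n$ increase strictly, so $\cG\subset\cE$.

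\subsection*{Previous results}
Erd\H{o}s and Graham \cite[p.~31]{EG} found it conceivable that almost every positive real lies in $\cE$. Kova\v{c} \cite{Kov} proved instead that $|\cE|=0$, where $|\cdot|$ is Lebesgue measure. For $1\le s<t$, let $H_s=\sum_{l\le s}1/l$, and let $X_{s,t}$ be the set of $x\in(0,H_s]$ admitting a strict $t$-tuple $\bm$ such that $\sigma_n(\bm)$ is the best $n$-term underapproximation of $x$ for $s\le n\le t$. His proof gives
\begin{equation}\label{eq:kovac}
|X_{s,t}|\le (1999/2000)^{(t-s-2)/2}H_s\qquad(100\le s<t).
\end{equation}

In the other direction, Nathanson \cite{Nat} and Chu \cite{Chu} found families of rationals in $\cG$, extending classical work of Curtiss, Takenouchi and Erd\H{o}s. Recently Kova\v{c} and Tang \cite{KT} proved that every positive rational lies in $\cE$. They also showed that the Liouville number $\sum_{n\ge1}2^{-n!}$ lies in $\cG$, answering Nathanson's question whether $\cG$ contains an irrational. To my knowledge, no upper bound for $\cE$ finer than $|\cE|=0$ has appeared, nor any positive lower bound for its Hausdorff dimension.

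\subsection*{New results}
Consider finite words $v$ over the alphabet $\{0,1,2,\dots\}$. Write $|v|$ for the length of $v$ and $0^n$ for the word of $n$ zeros. Let $\theta_v$ be independent random variables, uniform on $(0,1]$, and define
\begin{equation}\label{eq:model}
w_\varnothing=1,\qquad w_{va}=\frac{w_v^2}{\theta_v+a}\quad(a=0,1,2,\dots).
\end{equation}
Let $\Gamma_n$ be the event that $w_v<w_{0^k}$ whenever $|v|=k\le n$ and $v\ne0^k$. Put
\[
p_n=\PP(\Gamma_n),\qquad \lambda=\inf_{n\ge1}p_n^{1/n},\qquad \alpha_*=\log_2(1/\lambda).
\]
For $\alpha\ge0$ let $\cH^{h_\alpha}$ be the Hausdorff measure with gauge $h_\alpha(r)=r(\log(1/r))^\alpha$.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] If $0\le\alpha<\alpha_*$, then $\cH^{h_\alpha}(\cE)=0$.
\item[(b)] If $\alpha>\alpha_*$, then $\cH^{h_\alpha}(\cG)=\infty$, and $\cH^{h_\alpha}(\cE\cap I)=\infty$ for every nonempty open interval $I\subset(0,\infty)$.
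\item[(c)] For every $s\ge1$ we have $\lim_{t\to\infty}|X_{s,t}|^{1/t}=\lambda$.
\item[(d)] We have $21/40\le\lambda\le35/38$. In particular, $1/9<\alpha_*<1$.
\end{enumerate}
\end{theorem}

Kova\v{c}'s theorem is the case $\alpha=0$ of (a). Part (b) shows that the exponent in (a) is optimal, and (c) gives the true rate in \eqref{eq:kovac}. We do not decide the endpoint $\alpha=\alpha_*$, or the conjecture of Erd\H{o}s and Graham that $\cE$ contains all positive algebraic numbers.

\begin{corollary}
The sets $\cG$ and $\cE\cap I$ have Hausdorff dimension one. Moreover, $\cG$ contains uncountably many numbers of irrationality exponent $2$.
\end{corollary}

\begin{proof}
Both sets have infinite $\cH^{h_1}$-measure, whereas sets of dimension less than one are $\cH^{h_1}$-null. By the Jarn\'{\i}k--Besicovitch theorem, the reals of irrationality exponent at least $\mu>2$ form a set of dimension $2/\mu$. Hence the reals of exponent greater than $2$ form an $\cH^{h_1}$-null set.
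\end{proof}

\subsection*{Method}
Section~\ref{sec:tree} studies the tree \eqref{eq:model}. Section~\ref{sec:limit} proves that it describes the good underapproximations, of any fixed length, of a small random number. The upper bounds follow in Section~\ref{sec:upper} by the iteration scheme of \cite{Kov}, with an asymptotically sharp estimate in place of the two-term lemma used there.

The lower bounds require excluding competitors of all lengths. We work in blocks of $M$ steps. At a cost in probability bounded independently of $M$, the greedy path ends each block with a large lead. The tree shows that this lead usually persists through the next block, and the count in Section~\ref{sec:long} handles all later times. The counting of tuples is related to that of Chen, Jiang and Wu \cite{CJW}. The Cantor construction in Section~\ref{sec:cantor} follows the general method of Peres--Schlag \cite{PS} and Badziahin--Velani \cite{BV}. No result of these papers is needed in the proofs.

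\section{The random tree}\label{sec:tree}

Let $\cF_n$ be the $\sigma$-algebra generated by the $\theta_v$ with $|v|<n$, and write $t_n=\theta_{0^n}$. For a word $x$, a superscript $(x)$ means that a weight or event is computed from the variables $(\theta_{xv})_v$. Then
\[
w_{xv}=w_x^{2^{|v|}}w_v^{(x)},\qquad w_{0^{n+1}}=w_{0^n}^2/t_n\ge w_{0^n}^2 .
\]
Thus $\Gamma_{n+k}\subset\Gamma_n\cap\Gamma_k^{(0^n)}$, and the last two events are independent. So $p_{n+k}\le p_np_k$, and Fekete's lemma gives $p_n^{1/n}\to\lambda$.

We will use the identity
\begin{equation}\label{eq:int}
\EE\sum_{a\ge0}\min\Bigl(1,\frac{c^2}{(\theta_v+a)^2}\Bigr)=\int_0^\infty\min(1,c^2/x^2)\,dx=2c\qquad(c>0).
\end{equation}

\begin{lemma}\label{lem:indep}
Any fixed nontrivial finite real linear combination of the variables $w_v^2$, $|v|=n$, is almost surely nonzero.
\end{lemma}

\begin{proof}
This is clear for $n=0$. Otherwise the combination is $\sum_{v,a}k_{va}w_v^4(\theta_v+a)^{-2}$, with $|v|=n-1$. Choose $k_{va}\ne0$ and fix all variables except $\theta_v$. We get a rational function of $\theta_v$ with a pole at $-a$, which has finitely many zeros.
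\end{proof}

\begin{lemma}\label{lem:max}
For $z>0$, the probability that $z^{2^{|v|}}w_v\ge1/2$ for some word $v$ is at most $4z^2$.
\end{lemma}

\begin{proof}
Put $z_v=z^{2^{|v|}}w_v$ and $Z_n=\min(1,\sum_{|v|=n}4z_v^2)$. Since $4z_{va}^2=(2z_v^2)^2/(\theta_v+a)^2$, identity \eqref{eq:int} gives $\EE(Z_{n+1}\mid\cF_n)\le Z_n$. By the maximal inequality for nonnegative supermartingales, $Z_n$ reaches $1$ with probability at most $Z_0\le4z^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(d)]
Condition on all the $t_k$. The event $\Gamma_n$ requires $w_{0^ka0}<w_{0^{k+2}}$ for $0\le k\le n-2$ and $a\ge1$. This forces
\[
\theta_{0^ka}>\frac{t_k^2t_{k+1}}{(t_k+a)^2}\ge\frac{t_k^2t_{k+1}}{(1+a)^2}.
\]
The function $\prod_{b\ge2}(1-x/b^2)$ is convex on $[0,1]$ with endpoint values $1$ and $1/2$, so it is at most $1-x/2$. Hence
\[
p_n\le\EE\prod_{k=0}^{n-2}\bigl(1-\tfrac12t_k^2t_{k+1}\bigr).
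\]
For $f(t)=1-\frac6{25}t^2$ and $s\in[0,1]$ we have
\[
\int_0^1\bigl(1-\tfrac12s^2t\bigr)f(t)\,dt=\tfrac{23}{25}-\tfrac{11}{50}s^2\le\tfrac{35}{38}f(s).
\]
Since $f$ lies between positive constants, iteration gives $\lambda\le35/38$.

For the lower bound, condition again on all the $t_k$, and let $a\ge1$. Always $w_{0^ka}<w_{0^{k+1}}$. For $|v|=l\ge1$, the bound $w_{0^{k+1+l}}\ge w_{0^{k+2}}^{2^{l-1}}$ gives
\[
\frac{w_{0^kav}}{w_{0^{k+1+l}}}\le z^{2^l}w_v^{(0^ka)},\qquad z=\frac{t_k\sqrt{t_{k+1}}}{t_k+a}.
\]
For fixed $k$, Lemma~\ref{lem:max} bounds the conditional probability that any of these ratios reaches $1$ by
\[
4t_k^2t_{k+1}\sum_{a\ge1}\frac1{(t_k+a)^2}\le\frac{4t_k^2t_{k+1}}{t_k+1/2}\le\tfrac83t_kt_{k+1}.
\]
These events are conditionally independent for different $k$. Therefore
\[
p_n\ge\EE\prod_{k=0}^{n-1}\max\bigl(0,1-\tfrac83t_kt_{k+1}\bigr).
\]
For $f(t)=1-\frac{19}{20}t$ we have
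\[
\int_0^1\max\bigl(0,1-\tfrac83st\bigr)f(t)\,dt\ge\tfrac{21}{40}-\tfrac{22}{45}s\ge\tfrac{21}{40}f(s),
\]
and iteration gives $\lambda\ge21/40$.
\end{proof}

Put $S_n=\sum_{|v|=n,\ v\ne0^n}(w_v/w_{0^n})^2$.

\begin{lemma}\label{lem:lead}
For $n\ge1$ we have $\PP(\Gamma_n\cap\{S_n<1\})\ge p_n/8$.
\end{lemma}

\begin{proof}
Condition on $\cF_{n-1}$. Write $t=t_{n-1}$ and $S=S_{n-1}=\sum_vc_v$, where $c_v=(w_v/w_{0^{n-1}})^2$ and $v\ne0^{n-1}$ has length $n-1$. The ratios whose squares make up $S_n$ are $t/(t+a)$ for $a\ge1$, and $tc_v/(\theta_v+a)$ for $a\ge0$. Since $\Gamma_n$ forces $\theta_v>tc_v$ for all these $v$,
\[
\PP(\Gamma_n\mid\cF_{n-1})\le\mathbf 1_{\Gamma_{n-1}}\int_0^1e^{-tS}\,dt\le\mathbf 1_{\Gamma_{n-1}}\frac2{1+S}.
\]
On the other hand, \eqref{eq:int} gives $\PP(S_n\ge1\mid\cF_{n-1},t)\le2t^2+2tS\le2t(1+S)$. Integrating over $t\le1/(2+2S)$ yields
\[
\PP(S_n<1\mid\cF_{n-1})\ge\frac1{4(1+S)}.
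\]
Both estimates also hold if $S=\infty$. The lemma follows because $\Gamma_{n-1}\cap\{S_n<1\}\subset\Gamma_n$.
\end{proof}

For $1\le k\le n$ and $L\ge1$, let $R(k,n,L)$ be the event that $Lw_v\ge w_{0^n}$ for some word $v$ of length $n$ not beginning with $0^k$. Thus $\Gamma_n$ is the complement of $\bigcup_{k\le n}R(k,k,1)$.

Given a block length $M\ge2$, put $\varepsilon=1/1000$ and
\begin{equation}\label{eq:block}
\begin{gathered}
L_n=2^{\max(0,n-M)},\qquad B=\bigcup_{n=M}^{2M-1}R(M,n,L_n),\\
A=\Gamma_{M-1}\cap\{S_{M-1}<1\},\qquad Y=A\cap\{t_{M-1}\le\varepsilon\},\qquad Y'=Y^{(0^M)}.
\end{gathered}
\end{equation}
Since $A\in\cF_{M-1}$, Lemma~\ref{lem:lead} gives
\begin{equation}\label{eq:gamma}
\gamma:=\PP(Y)\ge p_{M-1}/8000\ge\lambda^M/8000.
\end{equation}

\begin{lemma}\label{lem:block}
We have $\PP(Y\cap Y'\cap B)\le\gamma^2/100$.
\end{lemma}

\begin{proof}
For $|x|\ge M-1$ put $z_x=w_x(2/w_{0^M})^{2^{|x|-M}}$, so that $z_{xv}=z_x^{2^{|v|}}w_v^{(x)}$. Let $\mathcal X$ consist of the words of length $M-1$ other than $0^{M-1}$, together with the words $0^{M-1}a$, $a\ge1$.

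Condition on $\cF_{M-1}$ and $t_{M-1}$. This determines $Y$ and the $z_x$ for $x\in\mathcal X$, and leaves the subtrees rooted at $0^M$ and at these $x$ independent. On $Y$,
\[
\sum_{x\in\mathcal X}z_x^2=2t_{M-1}S_{M-1}+\sum_{a\ge1}\frac{4t_{M-1}^2}{(t_{M-1}+a)^2}\le2\varepsilon+8\varepsilon^2<\frac1{400}.
\]
By Lemma~\ref{lem:max}, the event that some $z_{xv}$ with $x\in\mathcal X$ is at least $1/2$ has conditional probability at most $1/100$. It is conditionally independent of $Y'$. If it does not occur, then every word $v$ of length $n\ge M$ not beginning with $0^M$ satisfies
\[
w_v<(w_{0^M}/2)^{2^{n-M}}\le2^{-2^{n-M}}w_{0^n}\le w_{0^n}/L_n,
\]
so $B$ does not occur.
\end{proof}

\section{From unit fractions to the tree}\label{sec:limit}

Throughout, $U$ is a positive integer, $J_U=(0,1/U]$, and $\PP_U$, $\EE_U$ refer to normalized Lebesgue measure on $J_U$.

An \emph{$n$-cylinder} is a nonempty set of $y\in(0,1]$ with prescribed $g_1,\dots,g_n$. The following facts are immediate by induction. An $n$-cylinder equals $q+J_{U'}$, where $q=\sum_{i\le n}1/g_i$ and $U'=g_n(g_n-1)$. On it $r_n(y)=y-q$, and its $(n+k)$-cylinders are the translates by $q$ of the $k$-cylinders in $J_{U'}$. The interval $J_U$ is a disjoint union of $n$-cylinders, each of length at most $U^{-2^n}$. The $(n+1)$-cylinder containing $y$ has length at most $1/g_{n+1}<r_n(y)$.

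For $y>0$ define recursively
\[
u_\varnothing=\frac1y,\qquad \vartheta_v=\lfloor u_v\rfloor+1-u_v\in(0,1],\qquad
\frac1{u_{va}}=\frac1{u_v}-\frac1{\lfloor u_v\rfloor+1+a}.
\]
The letter $a$ selects the denominator that exceeds the greedy choice by $a$. In this way the words of length $n$ \emph{code} all ordered sequences of $n$ positive integers with reciprocal sum less than $y$, and $1/u_v$ is the error. The word $0^n$ codes the greedy sequence, and $\vartheta_{0^nv}(y)=\vartheta_v(r_n(y))$. We have
\[
u_{va}=u_v+\frac{u_v^2}{\vartheta_v+a}.
\]
In particular, $r_{n+1}\le r_n^2$. Since $u_v\ge U$ on $J_U$, induction also gives
\begin{equation}\label{eq:asym}
u_v(y)=y^{-2^{|v|}}w_v(\vartheta(y))\bigl(1+O_v(1/U)\bigr)\qquad(y\in J_U),
\end{equation}
where $w_v(\vartheta(y))$ is \eqref{eq:model} evaluated at the numbers $\vartheta_x(y)$.

\begin{proposition}\label{prop:equi}
Put $\xi=Uy$. Under $\PP_U$, as $U\to\infty$, the family consisting of $\xi$ and all the $\vartheta_v$ converges in finite-dimensional distributions to independent uniform variables on $(0,1]$.
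\end{proposition}

\begin{proof}
Assume the assertion for $\xi$ and the $\vartheta_v$ with $|v|<n$; this is trivial for $n=0$. Let $V$ be a finite set of words of length at most $n$, closed under taking prefixes. Put $\Delta=U^{-2^{n+1}}$ and $\omega_v=\Delta u_v^2$. By \eqref{eq:asym} and the hypothesis, the $\omega_v$ with $v\in V$, $|v|=n$, converge jointly in distribution to $\xi^{-2^{n+1}}w_v^2$. Moreover, in probability, $\omega_v\to0$ for $|v|<n$ and $\Delta u_v\to0$ for $|v|\le n$.

Fix $T\ge1$ and let $y'=y+h\Delta$ with $|h|\le T$. If $v$ codes the same denominators at $y$ and $y'$, then
\[
u_v(y)-u_v(y')=\frac{h\omega_v}{1+h\Delta u_v(y)}.
\]
For $|v|<n$ this tends to zero in probability, and $\vartheta_v(y)$ is asymptotically uniform. So $\lfloor u_v\rfloor$ is unchanged with probability $1-o(1)$. By induction along $V$, with probability $1-o(1)$ every word in $V$ codes the same denominators at all these $y'$. Consequently, for $v\in V$ and in probability,
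\begin{equation}\label{eq:stable}
\begin{aligned}
\sup_{|h|\le T}|\vartheta_v(y')-\vartheta_v(y)|&\to0&&(|v|<n),\\
\sup_{|h|\le T}|u_v(y)-u_v(y')-h\omega_v|&\to0&&(|v|=n).
\end{aligned}
\end{equation}

Let $\Psi$ be a bounded uniformly continuous function of $\xi$ and the $\vartheta_v$ with $v\in V$, $|v|<n$. Let $k_v$, for $v\in V$ of length $n$, be integers that are not all zero. Put
\[
\phi=\sum k_v\vartheta_v,\qquad \Omega=\sum k_v\omega_v,\qquad \chi(x)=e^{2\pi ix}.
\]
By Weyl's criterion it suffices to prove that $\EE_U[\Psi\chi(\phi)]\to0$. For fixed $h$, the laws of $y$ and $y'$ differ in total variation by at most $|h|\Delta U\to0$. Since $\vartheta_v\equiv-u_v\pmod1$, \eqref{eq:stable} gives
\[
\EE_U[\Psi\chi(\phi)]-\EE_U[\Psi\chi(\phi)\chi(h\Omega)]\to0.
\]
Average over $h\in[0,T]$ and use bounded convergence. We obtain
\[
\limsup_{U\to\infty}|\EE_U[\Psi\chi(\phi)]|\le\|\Psi\|_\infty\,\EE\min\Bigl(1,\frac1{T|\Omega_\infty|}\Bigr),
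\qquad \Omega_\infty=\xi^{-2^{n+1}}\sum k_vw_v^2.
\]
By Lemma~\ref{lem:indep}, the right side tends to zero as $T\to\infty$.
\end{proof}

The next lemma will show that only finitely many words matter.

\begin{lemma}\label{lem:tight}
Let $n\ge0$, $T\ge1$ and $\eta>0$. There is $K\ge1$ such that, for all large $U$ and all $y$ outside a set of $\PP_U$-probability at most $\eta$, every $n$-tuple with $|y-\sigma_n(\bm)|\le TU^{-2^n}$ satisfies
\[
K^{-1}U^{2^{i-1}}\le m_i\le KU^{2^{i-1}}\quad(1\le i\le n),\qquad |y-\sigma_n(\bm)|\ge K^{-1}U^{-2^n}.
\]
\end{lemma}

\begin{proof}
The case $n=0$ is clear. Let $n\ge1$. By induction there is $K_0$ such that, outside a set of probability $\eta/2$, every $i$-term sum with $i<n$ is at distance at least $K_0^{-1}U^{-2^i}$ from $y$. For a tuple as in the statement and large $U$,
\[
\frac n{m_i}\ge\sigma_n(\bm)-\sigma_{i-1}(\bm)\ge\frac{U^{-2^{i-1}}}{2K_0}.
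\]
Thus $m_i\le K_1U^{2^{i-1}}$, where $K_1=2nK_0$. At most $K_1^nU^{2^n-1}$ tuples obey these upper bounds. At most $nK^{-1}K_1^{n-1}U^{2^n-1}$ of them violate one of the required lower bounds on the $m_i$.

Discard the $TU^{-2^n}$-neighbourhoods of the sums of the violating tuples, and the $K^{-1}U^{-2^n}$-neighbourhoods of the sums of all tuples obeying the upper bounds. The discarded probability is at most $2(TnK_1^{n-1}+K_1^n)/K$. This is below $\eta/2$ for a large $K\ge K_1$.
\end{proof}

A \emph{box event} is a finite Boolean combination of events of the form $\{\theta_v\in\text{an interval}\}$. For a set $Q$ of configurations $(\theta_v)_v$, write $Q[U]=\{y\in J_U:\vartheta(y)\in Q\}$. Given measurable sets $Z_U\subset J_U$ and an event $Z$, write $Z_U\conv Z$ if for every $\eta>0$ there is a box event $Q$ with
\[
\PP(Z\triangle Q)<\eta,\qquad\limsup_{U\to\infty}\PP_U(Z_U\triangle Q[U])<\eta.
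\]
By Proposition~\ref{prop:equi}, this implies $\PP_U(Z_U)\to\PP(Z)$. The relation respects finite Boolean operations, and it is unaffected by changing $Z_U$ on sets of probability $o(1)$.

\begin{lemma}\label{lem:round}
For every $Z\in\cF_n$ there are unions $Z_U$ of $(n+1)$-cylinders with $Z_U\conv Z$.
\end{lemma}

\begin{proof}
Choose box events $Q_j\in\cF_n$ with $\PP(Z\triangle Q_j)\to0$. Let $Z_{U,j}$ be the union of the $(n+1)$-cylinders meeting $Q_j[U]$. These cylinders have length at most $U^{-2^{n+1}}$. The first line of \eqref{eq:stable} and Proposition~\ref{prop:equi} therefore give $\PP_U(Z_{U,j}\triangle Q_j[U])\to0$ for each $j$.

Let $j=j(U)$ tend to infinity so slowly that this probability is at most $1/j$, and that $\PP_U((Q_i\triangle Q_j)[U])\le\PP(Q_i\triangle Q_j)+1/j$ for all $i\le j$. Then $Z_U=Z_{U,j(U)}$ works.
\end{proof}

For $1\le k\le n$ and $L\ge1$, a \emph{$(k,n,L)$-rival} of $y$ is an $n$-tuple $\bm$ with
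\[
(m_1,\dots,m_k)\ne(g_1,\dots,g_k),\qquad0<y-\sigma_n(\bm)\le Lr_n(y).
\]
It is \emph{strong} if the tuple and the last inequality are both strict. Note that $y\in\cG$ exactly when $y$ has no $(n,n,1)$-rival for any $n$.

Let $R_U^+(k,n,L)$ be the union of the $(n+1)$-cylinders in $J_U$ in which some point has a $(k,n,L)$-rival. Let $R_U^-(k,n,L)$ be the union of those in which every point has a strong one.

\begin{lemma}\label{lem:rival}
For both signs, $R_U^\pm(k,n,L)\conv R(k,n,L)$.
\end{lemma}

\begin{proof}
Omit $(k,n,L)$ from the notation. Fix $\eta>0$, and take $K$ from Lemma~\ref{lem:tight} with $T=L+1$. Define $R^N$ like $R$, using only words with letters at most $N$. Choose $N\ge K^2(nK+T)$ with $\PP(R\setminus R^N)<\eta$. The event $R^N$ involves finitely many coordinates, and its boundary is null by Lemma~\ref{lem:indep}. Hence it lies between two box events whose probabilities differ by less than $\eta$. It now suffices to show that $R_U^+$, $R_U^-$ and $R^N[U]$ agree outside a set of probability $\eta+o(1)$.

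Let $v\ne0^n$ have length $n$ and letters at most $N$, and let $\bm$ be the sequence it codes at $y$. By \eqref{eq:asym} and Proposition~\ref{prop:equi}, each of $m_iU^{-2^{i-1}}$ and $U^{2^n}(y-\sigma_n(\bm))$ converges in distribution to a finite positive variable. Uniformly for $y'$ in the $(n+1)$-cylinder of $y$, we have $|y'-y|\le U^{-2^{n+1}}$ and
\[
U^{2^n}\bigl(Lr_n(y')-(y'-\sigma_n(\bm))\bigr)
=\xi^{2^n}\Bigl(\frac L{w_{0^n}(\vartheta(y))}-\frac1{w_v(\vartheta(y))}\Bigr)+o(1)
\]
in probability. By Lemma~\ref{lem:indep}, the limiting law of the right side has no atom at zero. So with probability $1-o(1)$ the following holds for all such $v$ and $y'$:
\begin{itemize}
\item[$(*)$] $\bm$ is strictly increasing, $\sigma_n(\bm)<y'$, and $Lr_n(y')-(y'-\sigma_n(\bm))$ is nonzero with the same sign as $Lw_v(\vartheta(y))-w_{0^n}(\vartheta(y))$.
\end{itemize}
Under $(*)$, $y\in R^N[U]$ implies $y\in R_U^-\subset R_U^+$.

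Conversely, suppose $y\in R_U^+$ satisfies $(*)$ and the conclusion of Lemma~\ref{lem:tight}. Let $\bm$ be a rival of a point $y'$ in the cylinder of $y$. Then $|y-\sigma_n(\bm)|\le TU^{-2^n}$. For large $U$ it follows that $|y-\sigma_n(\bm)|\ge K^{-1}U^{-2^n}>|y-y'|$, so $\sigma_n(\bm)<y$. Thus $\bm$ is coded at $y$ by a word $a_1\cdots a_n$ not beginning with $0^k$. With $e_i=y-\sigma_i(\bm)$ we have $e_i\le(nK+T)U^{-2^i}$, and therefore
\[
a_i\le m_i-\frac1{e_{i-1}}=\frac{m_ie_i}{e_{i-1}}\le m_i^2e_i\le K^2(nK+T)\le N.
\]
By $(*)$, $y\in R^N[U]$.
\end{proof}

\section{The upper bounds}\label{sec:upper}

Call $y\in(0,1]$ \emph{$n$-optimal} if its greedy $k$-term sum is its best $k$-term underapproximation for all $k\le n$. If $y$ is $(n+k)$-optimal, then $r_n(y)$ is $k$-optimal. Indeed, any tuple with sum below $r_n(y)$ has all entries greater than $g_n$, so it can be appended to $(g_1,\dots,g_n)$.

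\begin{lemma}\label{lem:cover}
Let $\alpha\ge0$, $M\ge2$ and $\kappa>2^{M\alpha}p_{M-1}$. For all sufficiently large $U$ and all $j\ge1$, the $jM$-optimal points of $J_U$ are covered by $jM$-cylinders $C\subset J_U$ with $\sum h_\alpha(|C|)\le\kappa^jh_\alpha(1/U)$.
\end{lemma}

\begin{proof}
Let $Z_U$ be the union of the $M$-cylinders in $J_U$ that contain an $M$-optimal point. It is disjoint from $R_U^-(n,n,1)$ for $n<M$. By Lemma~\ref{lem:rival}, $\limsup\PP_U(Z_U)\le p_{M-1}$.

Put $U_0=U$ and $U_n=g_n(g_n-1)$. Each $\xi_n=U_nr_n$ is uniform on $(0,1]$ under $\PP_U$, and $U_{n+1}\le2/r_n^2=2U_n^2/\xi_n^2$. Hence
\[
\log U_M\le2^M(\log U+W),\qquad W=\sum_{n<M}2^{-n-1}\log(2/\xi_n^2)\ge0.
\]
Every moment of $W$ is bounded independently of $U$. Summing over the $M$-cylinders in $Z_U$, we get
\[
\sum_{C\subset Z_U}\frac{h_\alpha(|C|)}{h_\alpha(1/U)}
=\EE_U\Bigl[\mathbf 1_{Z_U}\Bigl(\frac{\log U_M}{\log U}\Bigr)^\alpha\Bigr]
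\le2^{M\alpha}\bigl(\PP_U(Z_U)+o(1)\bigr).
\]
This proves the case $j=1$ for all large $U$. Each cylinder used has the form $q+J_{U'}$ with $U'\ge U$, so the general case follows by iteration and the remark preceding the lemma.
\end{proof}

\begin{lemma}\label{lem:reduce}
For each $s\ge1$ there is $n_1(s)$ with the following property. If the tuple $\bm$ witnesses $x\in X_{s,t}$ and $n_1(s)\le n<t$, then $x-\sigma_n(\bm)$ lies in $J_n$ and is $(t-n)$-optimal.
\end{lemma}

\begin{proof}
Put $e_i=x-\sigma_i(\bm)$. For $s\le i<t$, optimality gives $m_{i+1}=\max(m_i+1,\lfloor1/e_i\rfloor+1)$. Suppose that $m_{i+1}>m_i+1$. Then $m_{i+1}=\lfloor1/e_i\rfloor+1\ge3$ and $e_{i+1}\le1/(m_{i+1}(m_{i+1}-1))$. Consequently the same holds at every later index. For $n>i$ we then have $e_n\le1/m_n\le1/n$, and $m_{n+1},\dots,m_t$ are the greedy denominators of $e_n$. Any strict tuple with sum below $e_n$ can be appended to $(m_1,\dots,m_n)$, so $e_n$ is $(t-n)$-optimal.

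It remains to bound the length of a run of consecutive integers $m_{s+1},m_{s+2},\dots$ in terms of $s$. If $m_{s+2}=m_{s+1}+1$, then $e_s>2/m_{s+2}$. Every integer $b$ with $m_{s+2}/2\le b<m_{s+1}$ then satisfies $1/m_{s+1}<1/b<e_s$. By optimality of $\sigma_{s+1}(\bm)$, each such $b$ occurs among $m_1,\dots,m_s$. Thus $m_{s+1}\le2s+2$. The reciprocal sum of the run is less than $H_s$, so divergence of the harmonic series bounds its length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Since $2^\alpha\lambda<1$, we can choose $M$ and $\kappa$ with $2^{M\alpha}p_{M-1}<\kappa<1$. Fix a large $U$. By Lemma~\ref{lem:cover}, the set of points of $J_U$ that are $n$-optimal for all $n$ is $\cH^{h_\alpha}$-null. If $x\in\cE$, then for some $s$ a single infinite sequence witnesses $x\in X_{s,t}$ for all $t>s$. By Lemma~\ref{lem:reduce} with $n\ge U$, the set $\cE$ is covered by the rational translates of this null set.
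\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}(c)]
Apply Lemma~\ref{lem:cover} with $\alpha=0$ and $\kappa=2p_{M-1}$. Fix $n\ge n_1(s)$ so large that its conclusion holds for all $U\ge n$. For rational $q$, let $I_q$ be the set of $x\in(0,H_s]\cap(q,q+1/n]$ whose best $n$-term underapproximation is $q$. The nonempty $I_q$ are disjoint intervals with left endpoints $q$. Each lies in $q+J_U$, where $U=\lfloor1/|I_q|\rfloor\ge n$ and $1/U\le2|I_q|$. Lemmas~\ref{lem:cover} and~\ref{lem:reduce} give
\[
|X_{s,t}|\le2H_s(2p_{M-1})^{\lfloor(t-n)/M\rfloor}\qquad(t>n).
\]
Take $t$-th roots, let $t\to\infty$, and then let $M\to\infty$.
\end{proof}

\section{Competitors that catch up late}\label{sec:long}

Recall that $L_n=2^{\max(0,n-M)}$. If $y\le1/4$, then $r_{i+1}\le r_i^2$ gives
\begin{equation}\label{eq:halve}
L_{i+1}r_{i+1}(y)\le\tfrac12L_ir_i(y).
\end{equation}
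For real $c$, let $D_U(n,c)$ be the union of the $(n+1)$-cylinders in $J_U$ that contain a point $y$ with the following property: for some $n$-tuple $\bm$, the numbers $e_i=y+c-\sigma_i(\bm)$ satisfy
\begin{equation}\label{eq:cross}
e_i\ge L_ir_i(y)\quad(0\le i<n),\qquad0<e_n\le L_nr_n(y).
\end{equation}
Unlike the results of Section~\ref{sec:limit}, the following estimate is uniform in $n$.

\begin{lemma}\label{lem:long}
There is an absolute constant $M_0$ such that
\[
\PP_U(D_U(n,c))\le2^{-n^2/9}
\]
whenever $M\ge M_0$, $n\ge2M$, $U\ge4$ and $c\in\mathbb R$.
\end{lemma}

\begin{proof}
Classify the points $y$ by the integers $k_0,\dots,k_n$ for which $2^{-k_i-1}<r_i(y)\le2^{-k_i}$. Then $2^{-k_0}<2/U$, and $d_i:=k_{i+1}-2k_i\ge0$. If \eqref{eq:cross} holds, then \eqref{eq:halve} gives
\[
\frac{n-i}{m_{i+1}}\ge e_i-e_n\ge\tfrac12L_ir_i(y)>\tfrac14L_i2^{-k_i}\qquad(0\le i<n).
\]
So at most $4^nn!\prod_{i<n}(2^{k_i}/L_i)$ tuples can occur in a given class. Each tuple confines $y$ to an interval of length $L_n2^{-k_n}$. The $(n+1)$-cylinder of $y$ has length at most $2^{-k_n}$, so it is confined to an interval of length $3L_n2^{-k_n}$.

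We have $k_n-\sum_{i<n}k_i=k_0+\sum_{i<n}d_i$. Summing over $k_0,d_0,\dots,d_{n-1}$ gives
\[
\PP_U(D_U(n,c))\le U\cdot\frac{3\cdot4^nn!\,L_n}{\prod_{i<n}L_i}\cdot\frac4U\cdot2^n
=12\cdot8^nn!\,2^{(n-M)-(n-M)(n-M-1)/2}.
\]
Since $n-M\ge n/2$, this is at most $2^{-n^2/8+O(n\log n)}$, with an absolute implied constant.
\end{proof}

\section{A Cantor construction}\label{sec:cantor}

Use the notation \eqref{eq:block}. By \eqref{eq:gamma} and Theorem~\ref{thm:main}(d),
\begin{equation}\label{eq:rho}
\rho:=\gamma/2\ge\lambda^M/16000\ge2^{-M-14}.
\end{equation}
Put $\beta_d=M2^{-(d-1)^2M^2/9}$. Every sufficiently large $M\ge M_0$ satisfies
\begin{equation}\label{eq:M}
\sum_{d\ge3}\beta_d\rho^{-d}\le\tfrac15.
\end{equation}
Fix such an $M$.

By Lemma~\ref{lem:round}, choose unions $A_U$ of $M$-cylinders with $A_U\conv A$. Remove from $A_U$ the sets $R_U^+(n,n,1)$ for $n<M$. Since $A\subset\Gamma_{M-1}$, Lemma~\ref{lem:rival} shows that still $A_U\conv A$. After discarding a further set of probability $o(1)$, we may assume that $A_U$ consists of finitely many $M$-cylinders.

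The \emph{children} of $J_U$ are the intervals $q+J_{1000U'}$, where $q+J_{U'}$ runs over the $M$-cylinders in $A_U$. The children of a translate of $J_U$ are defined by translation. A descendant of $J_U$ of generation $j$ has the form $q+J_{U'}$ with $U'\ge U$. It lies in a $jM$-cylinder with left endpoint $q$, so $r_{jM}(y)=y-q$ on it.

Let $Y_U$ and $Y_U^{(2)}$ be the unions of the children and of the grandchildren of $J_U$. We claim that
\begin{equation}\label{eq:Yconv}
Y_U\conv Y,\qquad Y_U^{(2)}\conv Y\cap Y'.
\end{equation}
The first relation holds because $Y_U=A_U\cap\{g_M(g_M-1)r_M\le\varepsilon\}$ and
\[
g_M(g_M-1)r_M=\vartheta_{0^{M-1}}\,(g_M-1)r_{M-1}=\vartheta_{0^{M-1}}+O(1/U).
\]
For the second, take a box event $Q$ with $\PP(Y\triangle Q)<\eta$ and $\PP_U(Y_U\triangle Q[U])<\eta$ for all large $U$. Put $Q'=Q^{(0^M)}$. Since $\vartheta_{0^Mv}(y)=\vartheta_v(r_M(y))$, the sets $Y_U^{(2)}$ and $Q'[U]$ differ on less than a proportion $\eta$ of each child. Hence $Y_U^{(2)}$ and $(Q\cap Q')[U]$ differ on a set of probability less than $2\eta$. The same is true of $Y\cap Y'$ and $Q\cap Q'$. This proves \eqref{eq:Yconv}.

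Define
\[
B_{U,2}=\bigcup_{n=M}^{2M-1}R_U^+(M,n,L_n),\qquad B_{U,d}=\bigcup_{n=(d-1)M}^{dM-1}D_U(n,0)\quad(d\ge3).
\]
Each $B_{U,d}$ is a union of $dM$-cylinders. A descendant of $J_U$ of generation $d$ is therefore either contained in it or disjoint from it. By \eqref{eq:Yconv} and Lemmas~\ref{lem:block}, \ref{lem:rival} and~\ref{lem:long}, there is $U_*=U_*(M)\ge4$ such that, for all $U\ge U_*$,
\begin{equation}\label{eq:three}
\PP_U(Y_U)\ge\frac{9\gamma}{10},\qquad
\PP_U(Y_U^{(2)}\cap B_{U,2})\le\frac{\gamma^2}{50},\qquad
\PP_U(B_{U,d})\le\beta_d\quad(d\ge3).
\end{equation}

\begin{proposition}\label{prop:cantor}
Let $U\ge U_*$. For each $j\ge1$ let $V_j\subset J_U$ be a union of $jM$-cylinders with $\PP_U(V_j)\le\rho^j/2$. Then:
\begin{enumerate}
\item[(i)] there are sets $F_j\subset J_U$ with $\PP_U(F_j)\ge\rho^j$ such that no point of $F_j$ has an $(n,n,1)$-rival with $n<jM$;
\item[(ii)] some point of $\cG\cap J_U$ lies outside $\bigcup_jV_j$.
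\end{enumerate}
\end{proposition}

\begin{proof}
Declare that $J_U$, of generation $0$, survives. A descendant of generation $j\ge1$ survives if all of the following hold:
\begin{itemize}
\item its parent survives;
\item it is disjoint from $V_j$;
\item for $2\le d\le j$ it is disjoint from $q+B_{U',d}$, where $q+J_{U'}$ is its ancestor of generation $j-d$.
\end{itemize}
Let $F_j$ be the union of the survivors of generation $j$. Put $f_j=\PP_U(F_j)$ and $f_{-1}=0$. Applying \eqref{eq:three} inside the surviving ancestors gives
\[
f_j\ge\frac{9\gamma}{10}f_{j-1}-\frac{\gamma^2}{50}f_{j-2}-\sum_{d=3}^j\beta_df_{j-d}-\frac{\rho^j}2.
\]
Suppose $f_i\ge\rho f_{i-1}$ for all $i<j$. Then $f_{j-d}\le\rho^{1-d}f_{j-1}$ and $\rho^{j-1}\le f_{j-1}$. Using $\gamma=2\rho$ and \eqref{eq:M}, we obtain
\[
f_j\ge\rho f_{j-1}\bigl(\tfrac95-\tfrac2{25}-\tfrac15-\tfrac12\bigr)\ge\rho f_{j-1}.
\]
By induction $f_j\ge\rho^j$ for all $j$.

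Suppose $y\in F_j$ has an $(n,n,1)$-rival $\bm$ with $n<jM$. Let $i\ge0$ be maximal such that $\bm$ begins with the first $iM$ greedy denominators of $y$. Then $iM<n$. Let $q+J_{U'}$ be the survivor of generation $i$ containing $y$, and put $y'=y-q=r_{iM}(y)$. Since $i<j$, we have $y'\in A_{U'}$.

Delete the first $iM$ entries of $\bm$ to obtain a tuple $\bm'$ of length $n'<(j-i)M$. It is an $(n',n',1)$-rival of $y'$, and it differs from the greedy sequence of $y'$ within the first $M$ places. Put $e_l=y'-\sigma_l(\bm')$. Points of $A_{U'}$ have no $(l,l,1)$-rivals for $l<M$. Therefore $n'\ge M$, and $e_l\ge r_l(y')=L_lr_l(y')$ for $l<M$.

Let $l\ge M$ be least with $e_l\le L_lr_l(y')$. It exists and is at most $n'$. Put $d=\lfloor l/M\rfloor+1$, so that $2\le d\le j-i$. If $d=2$, the first $l$ entries of $\bm'$ form an $(M,l,L_l)$-rival of $y'$. If $d\ge3$, they show that $y'\in D_{U'}(l,0)$. In both cases $y'\in B_{U',d}$, contradicting $y\in F_{i+d}$. This proves (i).

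The survivors form an infinite, finitely branching tree. By K\H{o}nig's lemma there is an infinite nested chain $(a_j,b_j]$ of survivors. The $a_j$ increase strictly, so their limit lies in every interval of the chain. This point avoids all the $V_j$, and it lies in $\cG$ by (i).
\end{proof}

\section{The lower bounds}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}(c)]
Apply Proposition~\ref{prop:cantor} with all $V_j$ empty. For $j=\lfloor t/M\rfloor+1$ we have $F_j\subset X_{s,t}$, so $|X_{s,t}|\ge\rho^j/U$. By \eqref{eq:rho},
\[
\liminf_{t\to\infty}|X_{s,t}|^{1/t}\ge\rho^{1/M}\ge16000^{-1/M}\lambda.
\]
Now let $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Choose $q\in I$ that is a finite sum of distinct unit fractions; such sums are dense. Write $q=\sum_{i\le k}1/b_i$ with $b_1<\dots<b_k$ and $k$ minimal. Put
\[
\cG_q=\{y\in\cG:q+y\in\cE\cap I\}.
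\]
It suffices to prove that $\cH^{h_\alpha}(\cG_q)>0$ for every $\alpha>\alpha_*$. Indeed, $h_{\alpha'}(r)/h_\alpha(r)\to0$ as $r\to0$ when $\alpha'<\alpha$, so positive measure at $\alpha'\in(\alpha_*,\alpha)$ forces infinite measure at $\alpha$.

\smallskip
\emph{Step 1: parameters.}
For every $N$ there is $\delta_N>0$ such that any tuple of length at most $N$, whose sum is within $\delta_N$ of $q$, has a partial sum equal to $q$. Otherwise, take counterexamples of a fixed length whose sums tend to $q$. Pass to a subsequence in which each coordinate is constant or tends to infinity. The constant coordinates form an initial segment with sum $q$, a contradiction.

Put $\delta=\delta_k$. By \eqref{eq:rho} and $2^{-\alpha}<\lambda$, we can choose $M\ge M_0$ so large that \eqref{eq:M} holds and
\begin{equation}\label{eq:choice}
2^{-M\alpha}\le\rho,\qquad(2jM/\delta)^k\beta_j\le\rho^j/4\quad(j\ge3).
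\end{equation}
Then choose $U\ge\max(U_*,b_k)$ with $q+J_U\subset I$ and $1/U\le\frac12\min(\delta,\delta_{k+2M})$.

For $n\ge2M$, let $W_n$ be the union of the sets $D_U(n,q-\sigma_k(\mathbf a))$ over all $k$-tuples $\mathbf a$ with entries at most $2n/\delta$. Put $V_1'=V_2'=\varnothing$ and
\[
V_j'=\bigcup_{n=(j-1)M}^{jM-1}W_n\qquad(j\ge3).
\]
Each $V_j'$ is a union of $jM$-cylinders. Lemma~\ref{lem:long} and \eqref{eq:choice} give $\PP_U(V_j')\le\rho^j/4$.

\smallskip
\emph{Step 2: every $y\in\cG\cap J_U$ outside $\bigcup_jV_j'$ belongs to $\cG_q$.}
The sequence $b_1,\dots,b_k,g_1,g_2,\dots$ increases strictly. We show that its first $k+n$ terms give the best underapproximation of $x=q+y$ for every $n\ge1$. If not, there is a strict $(k+n)$-tuple $\bm$ with
\[
0<x-\sigma_{k+n}(\bm)<r_n(y).
\]

Suppose a partial sum of $\bm$ equals $q$. It uses at least $k$ terms, by minimality of $k$. The remaining $n'\le n$ terms have sum less than $y$ and greater than $y-r_n(y)\ge y-r_{n'}(y)$. This is impossible for $y\in\cG$.

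So no partial sum equals $q$. Put $e_i=x-\sigma_{k+i}(\bm)$. All partial sums are less than $q+1/U$. Hence the choice of $U$ forces $\sigma_{k+i}(\bm)<q$ for $i\le\min(n,2M)$. For these $i$, \eqref{eq:halve} gives $e_i>y\ge L_ir_i(y)$. Likewise $\sigma_k(\bm)\le q-\delta$, so $e_0>\delta$.

Let $l$ be least with $e_l\le L_lr_l(y)$. Then $2M<l\le n$ and $e_l\le y\le\delta/2$. Thus $l/m_{k+1}\ge e_0-e_l\ge\delta/2$, and the first $k$ entries of $\bm$ are at most $2l/\delta$. The next $l$ entries satisfy \eqref{eq:cross} with $c=q-\sigma_k(\bm)$. Therefore $y\in W_l$, a contradiction.

\smallskip
\emph{Step 3: $\cG_q$ is not null.}
Suppose $\cH^{h_\alpha}(\cG_q)=0$. Cover $\cG_q$ by intervals $I_\nu$ with $0<|I_\nu|<1/U$ and
\[
\sum_\nu h_\alpha(|I_\nu|)\le\frac\rho{12U}.
\]
Say that $I_\nu$ has class $j\ge1$ if $U^{-2^{jM}}\le|I_\nu|<U^{-2^{(j-1)M}}$. In that case $\log(1/|I_\nu|)\ge2^{(j-1)M}$. Let $V_j''$ be the union of the $jM$-cylinders in $J_U$ that meet an interval of class $j$. These cylinders have length at most $U^{-2^{jM}}$. By \eqref{eq:choice},
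\[
\PP_U(V_j'')\le3U\sum_{I_\nu\text{ of class }j}|I_\nu|\le3U\cdot2^{-(j-1)M\alpha}\cdot\frac\rho{12U}\le\frac{\rho^j}4.
\]
Proposition~\ref{prop:cantor}, applied with $V_j=V_j'\cup V_j''$, gives a point $y\in\cG\cap J_U$ outside all these sets. By Step 2 it belongs to $\cG_q$, yet it lies in none of the $I_\nu$. This contradiction completes the proof.
\end{proof}

\end{document}
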